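\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbG}{{\mathbb{G}}}
\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\gq}{{\mathfrak q}}
\newcommand{\gs}{{\mathfrak s}}
\newcommand{\gt}{{\mathfrak t}}
\newcommand{\gL}{{\mathfrak L}}
\newcommand{\gV}{{\mathfrak V}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bV}{{\mathbf V}}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\renewcommand{\Re}{\operatorname{Re}}
\let\geq\geqslant
\let\leq\leqslant

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
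\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Short Proof of Stability of Square Root Domains]{A Short Proof of the Stability of
Square Root Domains for Elliptic Systems with Singular Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Gesztesy, Hofmann, and Nichols that a complex matrix
potential with entries in $L^p(\Omega)+L^\infty(\Omega)$, $p>n/2$, does not change the square root
domain of an elliptic system with mixed boundary conditions on a nonsmooth domain
$\Omega\subset\bbR^n$. The proof consists in differentiating $(S+\lambda)^{1/2}(T+\lambda)^{-1/2}$
with respect to $\lambda$, where $T$ and $S$ are the unperturbed and perturbed operators.

The argument is symmetric in $S$ and $T$. The solution of Kato's problem for $T$ is needed only
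afterwards, to identify the common domain as a Sobolev space.
\end{abstract}

\maketitle

\section{Introduction} \label{s1}

This note gives an elementary proof of the principal result of Gesztesy, Hofmann, and Nichols
\cite{GHN15}. Let $\bL=-\nabla\cdot a\nabla$ be a uniformly elliptic $N\times N$ system with bounded,
complex coefficients on a bounded domain $\Omega\subset\bbR^n$, $n\geq2$. Mixed boundary conditions,
which may differ from one component to the next, are encoded in its form domain
$\cW_{\bbG}(\Omega)$. Let $\bV$ be a matrix potential with entries in
$L^p(\Omega)+L^\infty(\Omega)$, $p>n/2$. Under geometric assumptions recalled in Hypothesis
\ref{h3.1}, the result in question, \cite[Theorem 3.4]{GHN15}, asserts that the form sum
$\bL+_{\gq}\bV$ satisfies
\begin{equation} \label{1.1}
\begin{split}
\dom\big((\bL+_{\gq}\bV)^{1/2}\big)&=\dom\big(\bL^{1/2}\big),\\
\dom\big(((\bL+_{\gq}\bV)^*)^{1/2}\big)&=\dom\big((\bL^*)^{1/2}\big),
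\end{split}
\end{equation}
and that these spaces equal $\cW_{\bbG}(\Omega)$. The identification of the right-hand sides of
\eqref{1.1} with $\cW_{\bbG}(\Omega)$ does not involve the potential. It is a theorem of Egert,
Haller-Dintelmann, and Tolksdorf \cite{EHT14}, which is quoted in \cite{GHN15} and will be quoted
here as well. The contribution of \cite{GHN15} is the stability statement \eqref{1.1}. We prove it
directly, without using \cite{EHT14}.

The idea fits in one line. For two m-accretive operators $S$ and $T$, the product rule formally gives
\begin{equation} \label{1.2}
\frac{d}{d\lambda}\Big[(S+\lambda)^{1/2}(T+\lambda)^{-1/2}\Big]
=\frac12\,(S+\lambda)^{-1/2}\,(T-S)\,(T+\lambda)^{-3/2},\quad\lambda>0.
\end{equation}
If $T$ and $S$ are shifts of $\bL$ and $\bL+_{\gq}\bV$ by the same large constant, the right-hand
side is $O(\lambda^{-2+n/(2p)})$, and hence integrable at infinity. Therefore
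$(S+1)^{1/2}(T+1)^{-1/2}$ is bounded, which means that
$\dom\big(T^{1/2}\big)\subseteq\dom\big(S^{1/2}\big)$. Exchanging $S$ and $T$ gives equality.

Kato's square root problem for divergence form operators was solved on $\bbR^n$ in \cite{AHLMT02}.
For boundary value problems we refer to \cite{AKM06}, \cite{BEH20}, \cite{BHSTW24}, \cite{BR26},
\cite{EHT14}, and for bounded lower-order terms also to \cite{AT98}. Two earlier approaches to
singular perturbations are closest to this note. The first is that of \cite{GHN15}, which rests on
the abstract theory in \cite{GHN16}. There the perturbed operator is constructed from Kato's
factorized resolvent formula and then identified with the form sum. Its inverse square root is
treated by means of the $H^\infty$-calculus and a Neumann series, and the hypotheses are checked by
comparing $\bL$ with the Laplacian, uniformly in the spectral parameter. The second approach, the
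shortest earlier one we know, is due to Arendt and Monniaux \cite[Sect.~2]{AM16}. Assuming that
$\dom\big(T^{1/2}\big)$ is the form domain $\cV$, they show that $S^{-1/2}-T^{-1/2}$ maps into $\cV$.
This uses a contour integral, the second resolvent identity, and resolvent bounds in complex
interpolation spaces and their duals. It yields one inclusion, and the other one is obtained from
the adjoint statement and a criterion of Lions \cite{Li62}.

Identity \eqref{1.2} removes the step common to both approaches, namely, the comparison of the two
resolvents. Only an energy estimate for each operator separately is needed, and the reverse inclusion
requires no second argument. No interpolation spaces, Sobolev extension operators, or prior knowledge
of $\dom\big(T^{1/2}\big)$ enter. Integrating the derivative of a product of two operator families is
a classical device, familiar from Cook's method in scattering theory \cite{Co57}; we are not aware of
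an earlier use of \eqref{1.2} for the present purpose. The two auxiliary estimates, \eqref{2.6} and
\eqref{3.4}, are of a standard type.

In Section \ref{s2} we make \eqref{1.2} rigorous in a Hilbert space setting. Section \ref{s3} contains
the precise statement and the proof of the theorem for elliptic systems, with scalar operators as the
special case $N=1$.

We close with our notation. Hilbert spaces are complex, and scalar products and sesquilinear forms are
linear in their second entry. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ without subscript refer to
the underlying Hilbert space $\cH$, which in Section \ref{s3} is $L^2(\Omega)^N$. For an operator $R$
in $\cH$ and $\lambda>0$ we write $R_\lambda=R+\lambda I_{\cH}$. The Euclidean norm of a vector and
the operator norm of a matrix are both denoted by $|\cdot|$. The constant $C$ may change from line to
line, but does not depend on $\lambda$, $\e$, or the vectors being estimated.

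\section{Square Root Domains Under \\ Subordinate Form Perturbations} \label{s2}

In this section we compare the square root domains of two operators whose forms differ by a term of
lower order.

We first recall the definition and basic properties of the square root of an m-accretive operator $R$
(cf.\ \cite[Sect.~V.3.11]{Ka80}, \cite[Sect.~3.1]{Ha06}). For $\lambda>0$, the operator
$R_\lambda^{1/2}$ is the inverse of
\begin{equation} \label{2.1}
R_\lambda^{-1/2}=\frac1\pi\int_0^\infty d\mu\,\mu^{-1/2}R_{\lambda+\mu}^{-1},
\end{equation}
an operator of norm at most $\lambda^{-1/2}$ whose square is $R_\lambda^{-1}$. The domain of
$R_\lambda^{1/2}$ equals $\dom\big(R^{1/2}\big)$ for every $\lambda>0$, its adjoint is
$(R_\lambda^*)^{1/2}$, and $\dom(R)$ is a core for it. In addition, the usual rules of differentiation
hold:
\begin{equation} \label{2.2}
\frac{d}{d\lambda}R_\lambda^{-1/2}=-\frac12R_\lambda^{-3/2},\qquad
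\frac{d}{d\lambda}R_\lambda^{1/2}g=\frac12R_\lambda^{-1/2}g,\quad g\in\dom(R).
\end{equation}
Indeed, by \eqref{2.1}, $X=R_\lambda^{-1/2}$ is continuously differentiable in norm and commutes with
its derivative $X'$. Differentiating $X^2=R_\lambda^{-1}$ gives $2XX'=-X^4$, and the first rule follows
since $X$ is injective. The second is the product rule applied to $R_\lambda^{1/2}g=X(Rg+\lambda g)$.

\begin{hypothesis} \label{h2.1}
Let $\cV$ be a Hilbert space that is continuously and densely embedded in $\cH$. \\
$(i)$ Assume that $\gs$ and $\gt$ are bounded sesquilinear forms on $\cV$ such that, for some $c>0$,
\begin{equation} \label{2.3}
\Re[\gs(u,u)]\geq c\|u\|_{\cV}^2,\quad\Re[\gt(u,u)]\geq c\|u\|_{\cV}^2,\quad u\in\cV.
\end{equation}
Denote by $S$ and $T$ the associated m-sectorial operators in $\cH$. \\
$(ii)$ Assume that there are a closed operator $M$ in $\cH$ with $\cV\subseteq\dom(M)$ and a number
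$\theta\in(0,1)$ such that
\begin{align}
|\gs(v,u)-\gt(v,u)|&\leq\|Mv\|\,\|Mu\|,\quad u,v\in\cV, \label{2.4}\\
\|Mu\|&\leq C\|u\|^{\theta}\|u\|_{\cV}^{1-\theta},\quad u\in\cV. \label{2.5}
\end{align}
\end{hypothesis}

The operators $S^*$ and $T^*$ are associated with the adjoint forms
(cf.\ \cite[Theorems VI.2.1 and VI.2.5]{Ka80}). Hence Hypothesis \ref{h2.1} remains valid when the
pair $(S,T)$ is replaced by $(T,S)$ or by $(S^*,T^*)$.

\begin{theorem} \label{t2.2}
Assume Hypothesis \ref{h2.1}. Then
\[
\dom\big(S^{1/2}\big)=\dom\big(T^{1/2}\big),\quad
\dom\big((S^*)^{1/2}\big)=\dom\big((T^*)^{1/2}\big).
\]
\end{theorem}
\begin{proof}
By the symmetries just noted, it suffices to show that
$\dom\big(T^{1/2}\big)\subseteq\dom\big(S^{1/2}\big)$.

Let $R\in\{S^*,T\}$, $f\in\cH$, and $\lambda>0$. By \eqref{2.3}, $w=R_\lambda^{-1}f$ satisfies
\[
c\|w\|_{\cV}^2+\lambda\|w\|^2\leq\Re[(w,f)]\leq\|w\|\,\|f\|.
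\]
Thus $\|w\|\leq\lambda^{-1}\|f\|$ and $\|w\|_{\cV}\leq(c\lambda)^{-1/2}\|f\|$, and \eqref{2.5} gives
$\big\|MR_\lambda^{-1}f\big\|\leq C\lambda^{-(1+\theta)/2}\|f\|$. Since $M$ is closed and $\theta>0$,
one may apply $M$ under the integral in \eqref{2.1} to obtain
\begin{equation} \label{2.6}
\big\|MR_\lambda^{-1/2}f\big\|
\leq C\|f\|\int_0^\infty d\mu\,\mu^{-1/2}(\lambda+\mu)^{-(1+\theta)/2}
\leq C\lambda^{-\theta/2}\|f\|.
\end{equation}

Now fix $f\in\cH$ and $g\in\dom(S^*)$, and set
\[
\varphi(\lambda)=\big((S_\lambda^*)^{1/2}g,\,T_\lambda^{-1/2}f\big),\quad\lambda>0.
\]
With $v=(S_\lambda^*)^{-1/2}g\in\dom(S^*)$ and $u=T_\lambda^{-3/2}f\in\dom(T)$, the rules \eqref{2.2}
yield
\begin{equation} \label{2.7}
2\varphi'(\lambda)=(v,T_\lambda u)-(S_\lambda^*v,u)=\gt(v,u)-\gs(v,u).
\end{equation}
By \eqref{2.4}, and by \eqref{2.6} applied to the vectors $g$ and $T_\lambda^{-1}f$,
\begin{equation} \label{2.8}
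2|\varphi'(\lambda)|\leq\|Mv\|\,\|Mu\|\leq C\lambda^{-1-\theta}\|g\|\,\|f\|.
\end{equation}
Moreover, $(S_\lambda^*)^{1/2}g=(S_\lambda^*)^{-1/2}(S^*g+\lambda g)$, so that
$|\varphi(\lambda)|\leq\|g+\lambda^{-1}S^*g\|\,\|f\|$, and this bound tends to $\|g\|\,\|f\|$ as
$\lambda\to\infty$. Integrating \eqref{2.8} over $[1,\infty)$ therefore gives
\begin{equation} \label{2.9}
\big|\big((S_1^*)^{1/2}g,\,T_1^{-1/2}f\big)\big|=|\varphi(1)|\leq C\|g\|\,\|f\|,\quad g\in\dom(S^*).
\end{equation}
As $\dom(S^*)$ is a core for $(S_1^*)^{1/2}$, this says that $T_1^{-1/2}f$ belongs to the domain of the
adjoint of $(S_1^*)^{1/2}$, that is, to $\dom\big(S^{1/2}\big)$. Since the range of $T_1^{-1/2}$ is
$\dom\big(T^{1/2}\big)$, the proof is complete.
\end{proof}

\begin{remark} \label{r2.3}
The derivation of \eqref{2.6} from \eqref{2.5} is the classical way of bounding an operator by a
fractional power (cf., e.g., \cite[Sect.~2.6]{Pa83}). Decay estimates of the form \eqref{2.6} are also
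the input of the method in \cite{GHN15}, \cite{GHN16}. The main simplification lies in
\eqref{2.7}--\eqref{2.9}, which take the place of the perturbation theory used there.
\end{remark}

\section{The Case of Elliptic Systems \\ with Mixed Boundary Conditions} \label{s3}

In this section we apply Theorem \ref{t2.2} to elliptic systems. Our assumptions are those of
\cite[Hypotheses 3.1 and 3.2]{GHN15}.

A nonempty closed set $\Gamma\subset\bbR^n$ is called an \emph{$(n-1)$-set} if the $(n-1)$-dimensional
Hausdorff measure of $\Gamma\cap B(x,r)$ is comparable to $r^{n-1}$, uniformly in $x\in\Gamma$ and
$0<r\leq1$. For a bounded open set $\Omega$ and a closed set $\Gamma\subseteq\partial\Omega$, we denote
by $W^{1,2}_\Gamma(\Omega)$ the closure in $W^{1,2}(\Omega)$ of
\[
C_\Gamma^\infty(\Omega)=\big\{u|_\Omega\,\big|\,u\in C^\infty(\bbR^n),\ \dist(\supp(u),\Gamma)>0\big\}.
\]

\begin{hypothesis} \label{h3.1}
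Let $n,N\in\bbN$, $n\geq2$, and let $\Omega\subset\bbR^n$ be nonempty, bounded, and open. Let
$\bbG=(\Gamma_1,\dots,\Gamma_N)$ consist of closed subsets of $\partial\Omega$, and put
\[
\cW_{\bbG}(\Omega)=\prod_{\alpha=1}^NW^{1,2}_{\Gamma_\alpha}(\Omega),\qquad
K=\ol{\partial\Omega\backslash(\Gamma_1\cap\dots\cap\Gamma_N)}.
\]
$(i)$ Assume that each $x\in K$ has an open neighborhood $U_x$ and a bi-Lipschitz map $\Phi_x$ of $U_x$
onto $(-1,1)^n$ that takes $x$ to $0$, $\Omega\cap U_x$ onto $(-1,1)^{n-1}\times(-1,0)$, and
$\partial\Omega\cap U_x$ onto $(-1,1)^{n-1}\times\{0\}$. \\
$(ii)$ Assume that $a_{j,k}^{\alpha,\beta}\in L^\infty(\Omega)$, $1\leq j,k\leq n$,
$1\leq\alpha,\beta\leq N$, and that the form
\begin{equation} \label{3.1}
\gL(v,u)=\sum_{j,k=1}^n\sum_{\alpha,\beta=1}^N\int_\Omega d^nx\,
\ol{\partial_jv_\alpha}\,a_{j,k}^{\alpha,\beta}\,\partial_ku_\beta,\quad u,v\in\cW_{\bbG}(\Omega),
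\end{equation}
satisfies, for some $a_1>0$,
\begin{equation} \label{3.2}
\Re[\gL(u,u)]\geq a_1\|\nabla u\|_{L^2(\Omega)^{nN}}^2,\quad u\in\cW_{\bbG}(\Omega).
\end{equation}
Denote by $\bL$ the m-sectorial operator in $L^2(\Omega)^N$ associated with $\gL$. \\
$(iii)$ Assume that each $\Gamma_\alpha$ is empty or an $(n-1)$-set, that $\Omega$ is connected, and
that the interior corkscrew condition holds: there is $\kappa\in(0,1)$ such that for all
$x\in\ol\Omega$ and $0<r<\diam(\Omega)$, one has $\ol{B(y,\kappa r)}\subseteq\Omega$ for some
$y\in\ol{B(x,r)}$.
\end{hypothesis}

Item $(iii)$ is used only in the following result on the unperturbed operator.

\begin{theorem}[Egert, Haller-Dintelmann, and Tolksdorf {\cite[Theorem 9.2]{EHT14}}] \label{t3.2}
Assume Hypothesis \ref{h3.1}. Then
$\dom\big(\bL^{1/2}\big)=\dom\big((\bL^*)^{1/2}\big)=\cW_{\bbG}(\Omega)$.
\end{theorem}

Here the assertion for $\bL^*$ is the one for $\bL$, applied to the coefficients
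$\ol{a_{k,j}^{\beta,\alpha}}$. We now introduce the potential.

\begin{hypothesis} \label{h3.3}
Assume that all entries of $\bV:\Omega\to\bbC^{N\times N}$ belong to $L^p(\Omega)+L^\infty(\Omega)$
for some $p>n/2$.
\end{hypothesis}

Since $\Omega$ is bounded, we may assume $p<\infty$, and $|\bV|\in L^p(\Omega)$. Let $M$ be the maximal
operator of multiplication by the scalar function $|\bV|^{1/2}$ in $L^2(\Omega)^N$. It is closed, and
the form of the potential satisfies
\begin{equation} \label{3.3}
\gV(v,u):=\int_\Omega d^nx\,(v,\bV u)_{\bbC^N},\quad|\gV(v,u)|\leq\|Mv\|\,\|Mu\|,\quad u,v\in\dom(M).
\end{equation}
(In \cite{GHN15} the same integral is written in terms of the polar decomposition of $\bV$.) It remains
to verify \eqref{2.5}.

\begin{lemma} \label{l3.4}
Assume Hypotheses \ref{h3.1}\,$(i)$ and \ref{h3.3}, and set $\theta=1-n/(2p)\in(0,1)$. Then
$\cW_{\bbG}(\Omega)\subseteq\dom(M)$, and
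\begin{equation} \label{3.4}
\|Mu\|\leq C\|u\|^\theta\|u\|_{W^{1,2}(\Omega)^N}^{1-\theta},\quad u\in\cW_{\bbG}(\Omega).
\end{equation}
\end{lemma}
\begin{proof}
Define $q\in(2,\infty)$ by $1/p+2/q=1$, so that $n(1/2-1/q)=1-\theta\in(0,1)$. For these exponents, the
Gagliardo--Nirenberg inequality
\begin{equation} \label{3.5}
\|h\|_{L^q(G)}\leq C\|h\|_{L^2(G)}^\theta\|h\|_{W^{1,2}(G)}^{1-\theta},\quad h\in W^{1,2}(G),
\end{equation}
holds if $G$ is $\bbR^n$ or an open rectangular box (cf.\ \cite[Theorem 5.8]{AF03}). A bi-Lipschitz
change of variables preserves all three norms up to equivalence, so \eqref{3.5} also holds for
$G=\Omega\cap U_x$, $x\in K$.

Cover the compact set $K$ by $U_{x_1},\dots,U_{x_m}$, and choose $\eta\in C^\infty(\bbR^n)$ that vanishes
near $K$ and equals $1$ outside the union of these sets. (If $K=\emptyset$, take $m=0$ and $\eta=1$.) Let
$h\in C_{\Gamma_\alpha}^\infty(\Omega)$. Since $\partial\Omega\subseteq K\cup\Gamma_\alpha$, the function
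$\eta h$ has compact support in $\Omega$, and we extend it by zero. Then \eqref{3.5} yields
\[
\|h\|_{L^q(\Omega)}\leq\|\eta h\|_{L^q(\bbR^n)}+\sum_{i=1}^m\|h\|_{L^q(\Omega\cap U_{x_i})}
\leq C\|h\|_{L^2(\Omega)}^\theta\|h\|_{W^{1,2}(\Omega)}^{1-\theta}.
\]
By density and Fatou's lemma, the resulting bound on $\|h\|_{L^q(\Omega)}$ extends to all
$h\in W^{1,2}_{\Gamma_\alpha}(\Omega)$. Applying it to the components of $u$, and using H\"older's
inequality $\|Mu\|\leq\big\||\bV|\big\|_{L^p(\Omega)}^{1/2}\big\||u|\big\|_{L^q(\Omega)}$, one obtains
\eqref{3.4}.
\end{proof}

We can now prove the main theorem. As usual, if an m-sectorial operator $R$ is not accretive,
$\dom\big(R^{1/2}\big)$ stands for $\dom\big((R+E)^{1/2}\big)$, with $E$ so large that $R+E$ is
m-accretive. As recalled in Section \ref{s2}, this space does not depend on $E$.

\begin{theorem}[Gesztesy, Hofmann, and Nichols {\cite[Theorems 3.3 and 3.4]{GHN15}}] \label{t3.5}
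Assume Hypotheses \ref{h3.1} and \ref{h3.3}. \\
$(i)$ There are $C,\e_0>0$ such that, for $u\in\cW_{\bbG}(\Omega)$ and $0<\e<\e_0$,
\begin{equation} \label{3.6}
|\gV(u,u)|\leq\big\||\bV|^{1/2}u\big\|^2\leq\e\Re[\gL(u,u)]+C\e^{-n/(2p-n)}\|u\|^2.
\end{equation}
$(ii)$ The form $\gL+\gV$ on $\cW_{\bbG}(\Omega)$ defines an m-sectorial operator $\bL+_{\gq}\bV$, and
\begin{equation} \label{3.7}
\begin{split}
&\dom\big((\bL+_{\gq}\bV)^{1/2}\big)=\dom\big(((\bL+_{\gq}\bV)^*)^{1/2}\big)\\
&\quad=\dom\big(\bL^{1/2}\big)=\dom\big((\bL^*)^{1/2}\big)=\cW_{\bbG}(\Omega).
\end{split}
\end{equation}
\end{theorem}
\begin{proof}
Since $(1-\theta)/\theta=n/(2p-n)$, squaring \eqref{3.4} and applying Young's inequality gives
\begin{equation} \label{3.8}
\|Mu\|^2\leq\e\|\nabla u\|_{L^2(\Omega)^{nN}}^2+C\e^{-n/(2p-n)}\|u\|^2,\quad0<\e<1.
\end{equation}
Replacing $\e$ by $a_1\e$ and using \eqref{3.2} and \eqref{3.3} proves item $(i)$, with $\e_0=1/a_1$.

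By \eqref{3.3} and \eqref{3.4}, the forms
\[
\gt=\gL+E(\cdot,\cdot),\qquad\gs=\gL+\gV+E(\cdot,\cdot)
\]
are bounded on $\cV=\cW_{\bbG}(\Omega)$, and this space is dense in $\cH=L^2(\Omega)^N$. By \eqref{3.2}
and by \eqref{3.6} with a fixed $\e\leq1/2$, they satisfy \eqref{2.3} if $E$ is large. In particular,
$\gL+\gV$ is closed and sectorial, and the operators associated with $\gt$ and $\gs$ are $T=\bL+E$ and
$S=(\bL+_{\gq}\bV)+E$. Conditions \eqref{2.4} and \eqref{2.5} are \eqref{3.3} and \eqref{3.4}. Hence
Theorem \ref{t2.2} yields \eqref{1.1}, and Theorem \ref{t3.2} then turns \eqref{1.1} into \eqref{3.7}.
\end{proof}

\begin{remark} \label{r3.6}
$(i)$ For $N=1$, pointwise uniform ellipticity of the coefficient matrix implies \eqref{3.2}. Thus
Theorem \ref{t3.5} and \eqref{3.8} also contain the scalar result \cite[Theorem 2.8]{GHN15}. \\
$(ii)$ Hypothesis \ref{h3.1}\,$(iii)$ and Theorem \ref{t3.2} were used only in the final passage from
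\eqref{1.1} to \eqref{3.7}. For pure Dirichlet boundary conditions $K$ is empty, so the stability
statement \eqref{1.1} holds on every bounded open set $\Omega$, with no assumption on its boundary.
\end{remark}

\end{document}
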